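\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\te}{\tilde{\epsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}_\psi}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Synchrosqueezing transform under bounded errors and white noise: a short proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thakur, Brevdo, Fu\v{c}kar and Wu showed that wavelet Synchrosqueezing still recovers the instantaneous frequencies and components of an oscillatory signal after a small bounded error or weak Gaussian white noise is added. We give a short, self-contained proof of both theorems. At each time the observed signal is compared with a sum of pure tones, so that modulation and noise form a single remainder. One linear identity then controls the frequency error, and a pathwise bound on Brownian motion reduces white noise to the deterministic case. The proof uses neither the noiseless recovery theorem nor the joint law of the wavelet coefficients, and all of its constants are explicit.
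\end{abstract}

\section{Introduction}

Synchrosqueezing sharpens the continuous wavelet transform (CWT) by moving each coefficient to the frequency at which it oscillates in time \cite{DM96}. It is applied to observations
\[
g(t)=\sum_{j=1}^K A_j(t)e^{2\pi i\phi_j(t)}+e(t),
\]
where the amplitudes $A_j$ and the instantaneous frequencies (IFs) $\phi_j'$ vary slowly and $e$ is an error term. The method divides by wavelet coefficients and discards those below a threshold, so its stability with respect to $e$ requires proof.

Daubechies, Lu and Wu \cite{DLW} proved that the IFs and components are recovered when $e=0$. Thakur, Brevdo, Fu\v{c}kar and Wu extended this to bounded errors and to Gaussian white noise \cite[Thms.~II.2 and II.4]{TBFW}. Their argument starts from the theorem of \cite{DLW} and compares the clean and noisy transforms, which involves two quotients and two different sets of retained scales. For white noise, it also diagonalizes the covariance matrix of a coefficient and its derivative and integrates their joint density. Yang \cite{Yang} follows a similar route for wave packets. More general noise is treated by Chen, Cheng and Wu \cite{CCW} and, uniformly in time for the short-time Fourier transform, by Wu and Zhou \cite{WZ}. Liu, Sheu and Wu \cite{LSW} study scalogram ridges through the maximum of the noise transform over scales.

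This paper proves the two theorems of \cite{TBFW} directly. In Section \ref{sec:main}, we compare $g$ with the pure tones obtained by freezing all amplitudes and IFs at one time. Freezing is the basic device of \cite{DLW}, as is the final integration over a band of scales, and it also underlies the separation method of Chui and Mhaskar \cite{CM}. The saving comes from putting the noise into the same remainder as the freezing error. The clean phase transform then never appears, and the noiseless theorem is not needed. For white noise, Doob's classical bound on Brownian motion crossing a line \cite{Doob} controls the remainder at all relevant scales at once. In Section \ref{sec:ex}, two examples justify our reading of the hypotheses and quantifiers in \cite{TBFW}. They play no part in the proofs.

\section{The Stability of Synchrosqueezing}\label{sec:main}

We begin with the signal class and the transform, in the notation of \cite{TBFW}. Throughout, $\te=\epsilon^{1/3}$ and $\widehat\psi(\xi)=\int\psi(x)e^{-2\pi i\xi x}dx$.

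\begin{defn}[Signal class]
For $\epsilon,d>0$, we write $f\in\mathcal A_{\epsilon,d}$ if $f=\sum_{j=1}^K f_j$ with $f_j=A_je^{2\pi i\phi_j}$, where $A_j\in C^1\cap L^\infty$, $\phi_j\in C^2$, $\phi_j'\in L^\infty$, $\inf\phi_j'>0$, and at every time
\[
|A_j'|\le\epsilon\phi_j',\qquad |\phi_j''|\le\epsilon\phi_j',\qquad
\phi_j'-\phi_{j-1}'\ge d(\phi_j'+\phi_{j-1}')\quad(j\ge2).
\]
\end{defn}

Let $\psi$ be a wavelet with $\int(1+x^2)|\psi(x)|dx<\infty$ and $\operatorname{supp}\widehat\psi\subset[1-\Delta,1+\Delta]$, where $0<\Delta<d/(1+d)$. Assume that $\cR=\int_0^\infty\overline{\widehat\psi(\xi)}\,d\xi/\xi$ is nonzero. Since $\psi=\psi*\chi$ for a Schwartz function $\chi$, the derivatives of $\psi$ satisfy the same integrability condition. For a function $u$ of at most quadratic growth, the CWT $W_u(a,b)=a^{-1/2}\int u(t)\overline{\psi((t-b)/a)}\,dt$ obeys
\begin{equation}\label{eq:cwt}
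\partial_b^mW_u(a,b)=(-1)^m a^{1/2-m}\int u(b+ax)\,\overline{\psi^{(m)}(x)}\,dx,\qquad m\ge0.
\end{equation}
The distributional derivative $u'$ has CWT $W_{u'}=\partial_bW_u$. By a \emph{signal} we mean a finite sum of such functions and derivatives.

\begin{defn}[CWT Synchrosqueezing]
Fix $h\in C_0^\infty$ with $\int h=1$. The phase transform of a signal $g$ is $\omega_g=\partial_bW_g/(2\pi iW_g)$, and its Synchrosqueezing transform with threshold $\gamma$ is
\[
S^{\delta,M}_{g,\gamma}(b,\eta)=\int_{\{a\in[M^{-1},M]\,:\,|W_g(a,b)|>\gamma\}}
\frac{W_g(a,b)}{a^{3/2}}\,\frac1\delta\,h\Big(\frac{\eta-\re\omega_g(a,b)}{\delta}\Big)\,da .
\]
\end{defn}

The real part makes the argument of $h$ real, as in \cite[Sec.~III]{TBFW}. The normalization $\|h\|_{L^1}=1$ used there agrees with ours for $h\ge0$.

Now fix $f\in\mathcal A_{\epsilon,d}$, an index $k$, and any constant $C_2\ge1$. The scale bands, scale range and threshold of \cite{TBFW} are
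\begin{gather*}
Z_j=\{(a,b):|a\phi_j'(b)-1|<\Delta\},\qquad
M=M_k=\max\Big(\frac{\|\phi_k'\|_\infty}{1-\Delta},\,(1+\Delta)\|1/\phi_k'\|_\infty\Big)\ge1,\\
I=[M^{-1},M],\qquad \gamma=M^{1/2}\epsilon+\te .
\end{gather*}
The reconstruction of $f_k$ from $g$ is
\[
f_k^*(b)=\lim_{\delta\to0}\frac1{\cR}\int_{|\eta-\phi_k'(b)|\le C_2\te}S^{\delta,M}_{g,\gamma}(b,\eta)\,d\eta .
\]
Put $C_3=4M^{1/2}/|\cR|$ and
\[
\kappa=M^{3/2}\Big(1+\int(1+x^2)(|\psi|+|\psi'|+|\psi''|)\,dx\Big),\qquad
F=3+\sum_{j=1}^K\|\phi_j'\|_\infty(1+\pi\|A_j\|_\infty).
\]
We assume throughout this section that $\epsilon$ is small, in the sense that
\begin{equation}\label{eq:small}
8\kappa F\te\le1,\qquad 2C_2\te\le d\inf\phi_k' .
\end{equation}
In particular, $M\te\le\kappa\te\le1/24$.

The theorems of \cite{TBFW} take $\epsilon$ and $\psi$ from the theorem of \cite{DLW}, which requires $\epsilon$ to be sufficiently small and whose proof uses three absolute moments of $\psi$. These two requirements are not repeated in \cite{TBFW}, but the conclusions fail without smallness and some decay (Example \ref{ex:small}). Condition \eqref{eq:small} is our explicit form of the first, and two moments suffice for the second.

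All errors will be measured near a time $b$ by the seminorm
\[
[u]_b=\sup_{a\in I}\big(a^{-1}|W_u(a,b)|+|\partial_bW_u(a,b)|\big).
\]
We need one estimate for it:
\begin{equation}\label{eq:growth}
|u(b+s)|\le\lambda(1+s^2)\ \text{ for all }s
\qquad\Longrightarrow\qquad [u]_b\le\kappa\lambda\ \text{ and }\ [u']_b\le\kappa\lambda .
\end{equation}
Indeed, insert $|u(b+ax)|\le\lambda(1+a^2x^2)$ into \eqref{eq:cwt} for $m=0,1,2$. The only powers of $a$ that arise in the two seminorms are $a^{\pm1/2}$ and $a^{\pm3/2}$, and each is at most $M^{3/2}$ on $I$.

Both stability theorems are cases of the following deterministic statement.

\begin{thm}\label{thm:local}
Let $g$ be a signal and $b$ a time with $[g-f]_b\le\te^2/8$. Then:
\begin{enumerate}
\item Let $a\in I$. If $(a,b)$ lies in no $Z_j$, then $|W_g(a,b)|\le\te$. If $(a,b)\in Z_j$ and $|W_g(a,b)|\ge\te/2$, then $|\omega_g(a,b)-\phi_j'(b)|\le\te$.
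\item The limit $f_k^*(b)$ exists, and $|f_k^*(b)-f_k(b)|\le C_3\te$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $\xi_j=\phi_j'(b)$ and write
\[
g=P+r,\qquad P(t)=\sum_{j=1}^K f_j(b)e^{2\pi i\xi_j(t-b)} .
\]
The functions $P$ and $r$ are now fixed, and $\partial_b$ acts only on the second argument of a CWT. All transforms below are evaluated at $(a,b)$ with $a\in I$.

The derivative of $s\mapsto f_j(b+s)e^{-2\pi i\xi_js}$ has modulus at most
\[
|A_j'(b+s)|+2\pi\|A_j\|_\infty|\phi_j'(b+s)-\xi_j|
\le\epsilon\|\phi_j'\|_\infty(1+2\pi\|A_j\|_\infty|s|).
\]
Integrating and summing over $j$ gives $|(f-P)(b+s)|\le\epsilon F(1+s^2)$. Hence $[f-P]_b\le\kappa F\epsilon\le\te^2/8$ by \eqref{eq:growth} and \eqref{eq:small}, and so
\begin{equation}\label{eq:r}
[r]_b\le\te^2/4,\qquad |W_r|\le M[r]_b\le\te/2 .
\end{equation}

The transform of the tones is explicit:
\[
W_P=a^{1/2}\sum_{j=1}^K f_j(b)\,\overline{\widehat\psi(a\xi_j)},
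\]
and $\partial_b$ multiplies the $j$th term by $2\pi i\xi_j$. That term vanishes outside $J_j=\{a:|a\xi_j-1|<\Delta\}$. These intervals are disjoint, because $\Delta<d$ gives $(1+\Delta)\xi_{j-1}<(1-\Delta)\xi_j$. Outside their union, $|W_g|=|W_r|\le\te$. On $J_j$ we have $\partial_bW_P=2\pi i\xi_jW_P$ and $\xi_j<2/a$. Thus the tones cancel, and wherever $W_g\ne0$ on $J_j$,
\begin{equation}\label{eq:key}
|W_g|\,|\omega_g-\xi_j|=\Big|\frac{\partial_bW_r}{2\pi i}-\xi_jW_r\Big|\le2[r]_b\le\frac{\te^2}{2}.
\end{equation}
This proves part 1.

For part 2, let $\rho=C_2\te$. A scale with $|W_g|>\gamma$ lies in some $J_j$, and \eqref{eq:key} gives $|\re\omega_g-\xi_j|\le\rho/2$ there. For $j\ne k$ we have $|\xi_j-\xi_k|\ge d\xi_k\ge2\rho$. So $\re\omega_g$ lies in the window $[\xi_k-\rho,\xi_k+\rho]$ exactly when $j=k$, and it is always at least $\rho/2$ from the endpoints. Once $\delta\operatorname{supp}h\subset(-\rho/2,\rho/2)$, the integral of $\delta^{-1}h((\eta-\re\omega_g)/\delta)$ over the window is therefore $1$ if $j=k$ and $0$ otherwise. Also $J_k\subset I$ by the choice of $M$. Exchanging the two integrals shows that $f_k^*(b)$ exists and
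\[
\cR f_k^*(b)=\int_{J_k}\mathbf 1_{\{|W_g|>\gamma\}}W_g\,\frac{da}{a^{3/2}},
\qquad\text{while}\qquad
\cR f_k(b)=\int_{J_k}W_P\,\frac{da}{a^{3/2}}
\]
by the substitution $\xi=a\xi_k$. Since $\gamma\le3\te/2$,
\[
\big|\mathbf 1_{\{|W_g|>\gamma\}}W_g-W_P\big|\le\gamma+|W_r|\le2\te .
\]
Finally, $\int_{1/M}^\infty a^{-3/2}da=2M^{1/2}$, which gives part 2.
\end{proof}

We can now deduce the theorem on bounded errors \cite[Thm.~II.2]{TBFW}.

\begin{thm}\label{thm:bounded}
Let $g=f+e$ with $\|e\|_\infty\le\epsilon/\max(\|\psi\|_{L^1},\|\psi'\|_{L^1})$. Then for every $b\in\R$:
\begin{enumerate}
\item Let $a\in I$. If $(a,b)\in Z_k$ and $|W_g(a,b)|>\gamma$, then $|\omega_g(a,b)-\phi_k'(b)|\le C_2\te$. If $(a,b)$ lies in no $Z_j$, then $|W_g(a,b)|\le\te\le\gamma$.
\item $|f_k^*(b)-f_k(b)|\le C_3\te$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:cwt} and \eqref{eq:small}, $[e]_b\le2M^{1/2}\epsilon\le\kappa F\epsilon\le\te^2/8$. Apply Theorem \ref{thm:local}.
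\end{proof}

The constants in \cite{TBFW} are $C_2,C_3=O(M_k)$. Here one may take $C_2=1$, and $C_3=O(M_k^{1/2})$. By \eqref{eq:growth}, the same conclusions hold for errors as large as $\|e\|_\infty=\epsilon^{2/3}/(8\kappa)$.

We turn to white noise. Real Gaussian white noise of power $\sigma^2$ is the centered Gaussian functional $N$ on the Schwartz class with covariance $\sigma^2\langle\cdot,\cdot\rangle_{L^2}$. We use its standard realization $N=\sigma B'$, where $B$ is a two-sided Brownian motion \cite{Kuo}. For $\lambda>0$, the process $\exp(2\lambda B(s)-2\lambda^2s)$, $s\ge0$, is a positive martingale of mean one. By the maximal inequality, it reaches $e^{2\lambda^2}$ with probability at most $e^{-2\lambda^2}$. Applying this with both signs and in both time directions from a time $b_0$ gives Doob's bound \cite{Doob},
\begin{equation}\label{eq:doob}
\mathbb P\big(|B(b_0+s)-B(b_0)|\le\lambda(1+|s|)\text{ for all }s\in\R\big)\ge1-4e^{-2\lambda^2}.
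\end{equation}
This is all the probability needed for \cite[Thm.~II.4]{TBFW}.

\begin{thm}\label{thm:noise}
Let $g=f+N$, where $N$ is Gaussian white noise of power $\sigma^2=\epsilon^{2+p}$ with $p>0$. For every $b_0\in\R$, with probability at least
\begin{equation}\label{eq:prob}
1-4\exp\Big(-\frac{\epsilon^{-p-2/3}}{128\kappa^2}\Big)\ \ge\ 1-e^{-\epsilon^{-p}},
\end{equation}
the following hold simultaneously for all $a\in I$ and all $b$ with $|b-b_0|\le1/2$:
\begin{enumerate}
\item If $(a,b)\in Z_k$ and $|W_f(a,b)|>\te$, then $|\omega_g(a,b)-\phi_k'(b)|\le C_2\te$. If $(a,b)$ lies in no $Z_j$, then $|W_g(a,b)|\le\te$.
\item $|f_k^*(b)-f_k(b)|\le C_3\te$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u=\sigma(B-B(b_0))$, so that $N=u'$, and take $\lambda=\te^2/(16\kappa\sigma)$. On the event in \eqref{eq:doob}, for $|b-b_0|\le1/2$ and all $s$,
\[
|u(b+s)|\le\sigma\lambda(3/2+|s|)\le2\sigma\lambda(1+s^2).
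\]
By \eqref{eq:growth}, $[N]_b\le2\kappa\sigma\lambda=\te^2/8$, so Theorem \ref{thm:local} applies. Moreover $|W_N|\le M[N]_b\le\te/2$, so $|W_f|>\te$ implies $|W_g|>\te/2$. Both parts follow. Finally,
\[
2\lambda^2=\frac{\epsilon^{-p}}{128(\kappa\te)^2}\ge\frac92\,\epsilon^{-p},
\]
and $\epsilon^{-p}\ge1$, which gives \eqref{eq:prob}.
\end{proof}

This gives the theorem of \cite{TBFW} with $C_2'=C_2$, $C_3'=C_3$ and $E_1=E_2=1$ in the notation used there. The extra assumptions made there, that $\psi$ is Schwartz and that $|\langle\psi,\psi'\rangle|<\|\psi\|_{L^2}\|\psi'\|_{L^2}$, are not needed. The phrase ``for all $b$'' in that theorem must be read as a probability bound for each $b$, in line with its proof, because no single event of high probability can serve the whole real line (Example \ref{ex:time}). Theorem \ref{thm:noise} gives more than the bound for each $b$: by a union bound, its conclusions hold throughout any given interval of length $T$ with probability at least $1-\lceil T\rceil e^{-\epsilon^{-p}}$.

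\section{Examples on the Hypotheses}\label{sec:ex}

\begin{exmp}[Smallness and decay]\label{ex:small}
Let $g(t)=f(t)=(2+\cos\epsilon t)e^{2\pi it}$, which belongs to $\mathcal A_{\epsilon,d}$ with $K=1$. The scale $a=1+\Delta$ lies in $I$ and outside the band $Z_1$. Of the three tones in $f$, only the lowest contributes there, so
\[
|W_f(a,b)|=\tfrac12a^{1/2}\,\big|\widehat\psi\big(a-a\epsilon/(2\pi)\big)\big| .
\]
Suppose $\widehat\psi>0$ inside its support and fix any $\epsilon<2\pi\Delta$. Multiplying $\psi$ by a large constant makes $|W_f(a,b)|$ exceed $\gamma$. Thus $\epsilon$ must be small relative to $\psi$.

Next take $\widehat\psi(\xi)=(\Delta^2-(\xi-1)^2)_+^{1/4}$. Then $\psi$ is smooth, and $\psi$ and $\psi'$ are $O(|x|^{-5/4})$ by the Bessel function asymptotics, so both are integrable. However, $|W_f(a,b)|$ is of order $\epsilon^{1/4}$ and exceeds $\gamma$ for all small $\epsilon$. Thus some decay beyond integrability is also required.
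\end{exmp}

\begin{exmp}[No uniformity on the whole line]\label{ex:time}
Let $f(t)=e^{2\pi it}$ and $g=f+\sigma B'$ with $\sigma>0$. Since $\widehat\psi$ vanishes at negative frequencies, $g$ has the same CWT as $u'$, where $u(t)=\sigma B(t)+\pi^{-1}\sin2\pi t$. Put $\theta=\te/(\kappa M)$ and, for integers $n$,
\[
G_n=\{|u(n+s)-u(n)|\le\theta(1+s^2)\text{ for all }s\}.
\]
On $G_n$, estimate \eqref{eq:growth} gives $|W_g(a,n)|\le\te$ for all $a\in I$. Hence $f_1^*(n)=0$, although $|f(n)|=1$.

The event $G_0$ has positive probability. For every $L$, the event $\sup_{|s|\le L}|u(s)|\le\theta$ has positive probability because Wiener measure has full support. It is independent of the event that $|B(\pm(L+s))-B(\pm L)|\le1+s$ for all $s\ge0$ and both signs, which has probability at least $1-4e^{-2}>0$ as in \eqref{eq:doob}. For large $L$ these two events together imply $G_0$. The unit time shift is ergodic on Brownian increments, so almost surely some $G_n$ occurs. Any reconstruction bound smaller than $1$ therefore fails at some time, almost surely.
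\end{exmp}

\section{Conclusions and Future Directions}

The stability of Synchrosqueezing follows from the cancellation of pure tones in \eqref{eq:key} and the elementary estimate \eqref{eq:growth}. The latter applies alike to the modulation of the signal, to bounded errors and to white noise. The noise enters only through the growth of its primitive, so the same proof covers any noise, Gaussian or not, whose primitive satisfies a bound like \eqref{eq:doob}. It would be useful to have an equally short argument for the discretized transform at a fixed resolution $\delta$.

\end{document}
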